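\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\ide}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Conventions}

\begin{document}

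\title{Voisin's Conjecture for Zero--cycles beyond the Maximal Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bini, Laterveer and Pacienza gave a criterion for Voisin's conjecture on $0$--cycles, for varieties with $p_g=1$ of dimension at most $5$ whose transcendental cohomology has rank $2$. We prove a criterion with no bound on the dimension or on the rank. It applies when the transcendental cohomology is carried by an abelian variety and has only scalar endomorphisms; the Hodge conjecture for that abelian variety is not needed. It follows that the conjecture holds in every complete family of Calabi--Yau threefolds with non--zero Yukawa coupling whose members are dominated by products of curves. Using the recently announced algebraicity of the Kuga--Satake correspondence, we also obtain it for all polarized $K3$ surfaces of infinitely many degrees.
\end{abstract}

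\maketitle

\section{Introduction}

The Bloch--Beilinson philosophy says that the $0$--cycles on a smooth projective complex variety are governed by its holomorphic forms. If the only form of positive degree is a top form $\omega$, the symmetry of $\omega\otimes\omega$ should be visible in the Chow group of the square.

\begin{conjecture}[Voisin \cite{V1}, {\cite[Conjecture 4.37]{V2}}]\label{conj}
Let $X$ be a smooth projective variety of dimension $n\ge1$, with $p_g(X)=1$ and $h^{i,0}(X)=0$ for $0<i<n$. Then all $0$--cycles $a,a'$ of degree zero on $X$ satisfy
\[ a\times a'=(-1)^n\,a'\times a\quad\hbox{in } A_0(X\times X)\ .\]
\end{conjecture}

This has been checked for special $K3$ surfaces \cite{V1}, \cite{La1}, for Kummer surfaces \cite{Vi2}, and for some series of examples of arbitrary dimension \cite{LV}, \cite{La2}. A general criterion was given by Bini, Laterveer and Pacienza \cite[Theorem 4.1]{BLP}, following the case of surfaces in \cite{La1}. Let
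\[ T=T(X)\subset H^n(X,\QQ) \]
be the smallest Hodge substructure whose complexification contains $H^{n,0}(X)$. Their criterion asks that $n\le5$, that $X$ be rationally dominated by an $n$--fold with finite--dimensional motive satisfying the Lefschetz standard conjecture, and that the cohomology of positive degree other than $T$ lie in the first step $\wt N^1$ of the niveau filtration. Above all it asks for \emph{maximality}, that is, $\dim T=2$. This last condition rules out every variety whose periods are allowed to vary.

We remove the bound on the dimension and the Lefschetz hypothesis on the dominating variety, and we allow $T$ to have any rank. Say that $T$ is \emph{carried by} an abelian variety $A$ if some correspondence from $X$ to $A$ is non--zero on $H^{n,0}(X)$. The filtration $\wh N^1$ below is a variant of $\wt N^1$, which contains $\wt N^1$ in degrees at most $5$ (Definition \ref{niveau}).

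\begin{nonumbering}[=Theorem \ref{main}]
Let $X$ be as in Conjecture \ref{conj}, of any dimension $n$. Assume that:

\noindent
(i) $X$ is rationally dominated by a variety with finite--dimensional motive;

\noindent
(ii) one of the following holds:
\begin{itemize}
\item[(a)] $T$ is carried by an abelian variety, and $\End_{\rm HS}(T)=\QQ$;
\item[(b)] $\dim T=2$, and either $n$ is odd or $T$ is carried by an abelian variety;
\item[(c)] $T$ is carried by an abelian variety of CM type;
\end{itemize}

\noindent
(iii) $H^i(X)=\wh N^1H^i(X)$ for $0<i<n$, and $H^n(X)=T+\wh N^1H^n(X)$.

Then Conjecture \ref{conj} holds for $X$.
\end{nonumbering}

Case (b) is the maximal case; Remark \ref{even} explains the proviso for even $n$. The main case is (a). There we prove the generalized Hodge conjecture for the whole of $T\otimes T$ (Theorem \ref{square}), although we know nothing about the Hodge classes on the abelian variety. When $X$ is dominated by a product of curves, (i) is automatic, and (ii) holds as soon as $\dim T$ is a prime number. It also holds for the very general member of a family of such varieties with a large complex structure limit (Proposition \ref{mum}). In dimension $3$, hypotheses (ii) and (iii) can be dispensed with:

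\begin{nonumberingc}[=Proposition \ref{cy3}]
Consider a complete family of Calabi--Yau threefolds whose very general member is rationally dominated by a variety with motive of abelian type. If the Yukawa coupling is not identically zero, then Conjecture \ref{conj} holds for every member.
\end{nonumberingc}

Cases (a) and (b) and this corollary rely only on published results. Case (c) uses the Hodge conjecture for CM abelian varieties, from the recent preprint \cite{O1} (see also \cite{Mi}). The next statement uses the algebraicity of the Kuga--Satake correspondence, from the preprint \cite{O2}.

\begin{nonumberingc}[=Proposition \ref{k3}]
Conjecture \ref{conj} holds for every polarized $K3$ surface of degree $2dk^2$, where $d\in\{1,2,3,5,6,7,11\}$ and $k\ge1$. In particular it holds for all smooth quartics, and for all $K3$ surfaces of genus at most $10$.
\end{nonumberingc}

The statement one would most like is that Conjecture \ref{conj} holds for \emph{every} variety dominated by a product of curves. We do not reach it: hypothesis (iii) remains in general, and so do the intermediate endomorphism fields (Section \ref{questions}).

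As in \cite{La1}, \cite{BLP} and \cite{Vi2}, we first show that a projector is supported on a divisor in cohomology, and then apply Kimura's nilpotence theorem. What is new is the first step, carried out in Section \ref{cytype}.

\begin{convention}
Varieties are smooth and projective over $\C$, except for the bases and total spaces of families. Chow groups $A^j$, $A_j$ and cohomology have rational coefficients, and $A_0^{hom}$ is the group of $0$--cycles of degree zero. A correspondence $\Gamma$ on $Y\times Y'$ acts on cohomology by $\Gamma_*\colon H^*(Y)\to H^*(Y')$. If it has codimension $\dim Y$, it acts on $0$--cycles in the opposite direction, by $\Gamma^*\colon A_0(Y')\to A_0(Y)$.

We write $h(Y)$ for the contravariant \emph{homological} motive. The expressions ``finite--dimensional motive'' and ``motive of abelian type'' refer to Chow motives. The level of a Hodge structure is the largest $|p-q|$ with $H^{p,q}\ne0$.
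\end{convention}

\section{Preliminaries}

\subsection{Warm-up}

\begin{lemma}\label{basic}
Let $X$ be as in Conjecture \ref{conj}.

\noindent
(i) $T$ is irreducible, and the intersection form is non--degenerate on it. A Hodge structure of weight $n$ without $(n,0)$--part has no non--zero morphism to or from $T$.

\noindent
(ii) $E:=\End_{\rm HS}(T)$ is a totally real field or a CM field. If $\dim T$ is an odd prime, then $E=\QQ$.
\end{lemma}

\begin{proof}
(i) The space $T$ lies in the primitive cohomology, where the intersection form is a polarization up to sign. In any decomposition of $T$, one summand contains the line $H^{n,0}$ and so equals $T$. A non--zero morphism to (resp.\ from) $T$ is therefore surjective (resp.\ injective), hence non--zero on $(n,0)$--parts.

(ii) The division algebra $E$ embeds in $\End(H^{n,0})=\C$ and has a positive involution. This gives the first assertion. If $\dim T$ is an odd prime and $E\neq\QQ$, then $[E:\QQ]=\dim T$, so $E$ is totally real and its eigenspaces are lines. But the eigenspace containing $H^{n,0}$ then also contains $H^{0,n}$, a contradiction.
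\end{proof}

\begin{lemma}\label{spec}
Let $\mathcal X\to B$ be a smooth projective family over a smooth connected base. If Conjecture \ref{conj} holds for the very general fibre, it holds for all fibres.
\end{lemma}

\begin{proof}
The cycles $(x-z)\times(y-z)-(-1)^n(y-z)\times(x-z)$ form a family over $\mathcal X\times_B\mathcal X\times_B\mathcal X$. They vanish for a very general parameter, hence for all parameters \cite[Lemma 3.2]{V2}.
\end{proof}

\subsection{Finite--dimensional motives}

A Chow motive is of \emph{abelian type} if it is a summand of a sum of Tate twists of motives of abelian varieties. Products of curves are examples. Motives of abelian type are finite--dimensional, and finite--dimensionality is stable under products \cite{Kim}.

\begin{theorem}[Kimura {\cite[Proposition 7.5]{Kim}}]\label{kimura}
If $Y$ has finite--dimensional motive, every homologically trivial correspondence in $A^{\dim Y}(Y\times Y)$ is nilpotent.
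\end{theorem}

\begin{definition}
A correspondence $P\in A^{\dim Y}(Y\times Y)$ is \emph{negligible} if it is homologous to a cycle supported on $Y\times D$, for some divisor $D\subset Y$.
\end{definition}

A cycle $\gamma$ supported on $Y\times D$ has $\gamma^*=0$ on $A_0(Y)$, since $0$--cycles can be moved off $D$. If the class of $P$ factors through a motive $h(Z)(-1)$, then $P$ is negligible. Indeed, a morphism $h(Z)(-1)\to h(Y)$ is a cycle of dimension $\dim Y-1$, so it is supported on some $Z\times D$.

Let $\psi\colon Y'\dashrightarrow Y$ be a dominant rational map. Let $\Psi\subset Y\times Y'$ be the transpose of the closure of its graph. Choose a subvariety of the graph which is generically finite over $Y$, of degree $e$ say, and let $\Phi\in A^{\dim Y'}(Y'\times Y)$ be $1/e$ times its closure. Evaluating on a general point gives
\begin{equation}\label{retract}
\Psi^*\Phi^*=\ide\quad\hbox{on } A_0(Y)\ .
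\end{equation}

\begin{lemma}\label{nilp}
Assume that $Y'$ has finite--dimensional motive. Let $P\in A^{\dim Y}(Y\times Y)$ and $P':=\Psi\circ P\circ\Phi$. If $P$ or $P'$ is negligible, then $P^*$ is nilpotent on $A_0(Y)$.
\end{lemma}

\begin{proof}
If $P$ is negligible, we may subtract a cycle supported on $Y\times D$ without changing $P^*$, and so assume that $P$ and $P'$ are homologically trivial. Thus in both cases we may assume that $P'$ is negligible. Then $P'^*$ is nilpotent by Theorem \ref{kimura}. By \eqref{retract}, we have $(P^*)^N=\Psi^*(P'^*)^N\Phi^*$.
\end{proof}

\subsection{Lefschetz standard conjecture and niveau}

Let $Z$ be a variety of dimension $m$. We call the pair $(Z,k)$ \emph{admissible} if the Lefschetz standard conjecture $B(Z)$ holds, or if $k=m\le3$. In this case there is a correspondence $s$ inducing a map $H^{2m-k}(Z)\to H^k(Z)$ such that $\langle x,s_*y\rangle$ is a polarization of $H^{2m-k}(Z)$, up to sign.

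Under $B(Z)$, and in particular if $m\le2$, one takes the Hodge star operator \cite[Section 1.4]{Kl}. If $k=m=3$, let $L$ be the Lefschetz operator. The inverse $\lambda$ of $L^2\colon H^1(Z)\to H^5(Z)$ is algebraic \cite[Appendix to Section 2]{Kl}, and one takes $s=\ide-2L\lambda L$.

\begin{definition}\label{niveau}
For $X$ of dimension $n$ we set
\[ \wh N^1H^i(X):=\sum\Gamma_*H^{i-2}(Z)\ ,\]
where $(Z,i-2)$ runs over admissible pairs and $\Gamma\in A_{n-1}(Z\times X)$.
\end{definition}

\begin{remark}
The niveau filtration $\wt N^1H^i(X)$ of \cite{Vi1}, \cite{BLP} is the same sum taken over all $Z$ of dimension $i-2$. Hence $\wt N^1H^i(X)\subset\wh N^1H^i(X)$ for $i\le5$. The class of a cycle $W$ of codimension $j>0$ lies in $\wh N^1$: take $Z=\PP^{j-1}$ and $\Gamma=Z\times W$.
\end{remark}

The following positivity argument is standard; compare \cite[Section 1]{Vi1}.

\begin{lemma}\label{theta}
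Let $(Z_j,k_j)$ be finitely many admissible pairs. Let $\Gamma_j$ be correspondences inducing maps $H^{k_j}(Z_j)\to H^i(X)$, and let $N$ be the sum of their images. For suitable signs, the correspondence
\[ \theta:=\sum_j\pm\,\Gamma_j\circ s_j\circ{}^t\Gamma_j \]
maps $H^{2n-i}(X)$ onto $N$, with kernel $N^\perp$. The form $\langle x,\theta_*y\rangle$ is non--degenerate on every Hodge substructure of $H^{2n-i}(X)$ which meets $N^\perp$ trivially.
\end{lemma}

\begin{proof}
Let $C$ be the Weil operator; it commutes with correspondences. We can choose the signs so that, for real $x$,
\[ \langle x,\theta_*Cx\rangle=\sum_j\|({}^t\Gamma_j)_*x\|^2\ ,\]
the norms being those given by the polarizations. The common kernel of the maps $({}^t\Gamma_j)_*$ is $N^\perp$. This determines the kernel of $\theta_*$ and proves the last assertion. The image is contained in $N$ and has the same dimension.
\end{proof}

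\subsection{Motives generated by an abelian variety}\label{tannaka}

Let $A\neq0$ be an abelian variety and $V:=H^1(A)$. Let $\MM_A$ be the category of homological motives generated by $h^1(A)$ under sums, summands, tensor products and duals. It contains all the motives $h(A^m)(j)$.

On powers of $A$, conjecture $B$ holds and homological equivalence equals numerical equivalence \cite{Lie}. Hence $\MM_A$ is semisimple \cite{Ja}. After the usual change of signs in the commutativity constraint, singular cohomology identifies $\MM_A$ with the category of representations of a reductive, possibly disconnected, group $G\subset GL(V)$ \cite[Chapters 6 and 7]{An}. In other words, \emph{a linear map between realizations of objects of $\MM_A$ is algebraic if and only if it is $G$--equivariant}.

The group $G$ contains the Mumford--Tate group $\MT(V)$, whose action gives the Hodge structures. We write
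\[ \m\subset\g\subset\End(V) \]
for the Lie algebras of $\MT(V)$ and $G$. Their equality would follow from the Hodge conjecture, and we do not assume it.

\begin{theorem}[OpenAI \cite{O1}, Abdulali \cite{Ab}]\label{cm}
Let $A$ be of CM type. Let $M\in\MM_A$ have only Hodge types $(p,q)$ with $p,q\ge1$. Then $M$ is a summand of $h(Z)(-1)$, where $Z$ is a disjoint union of abelian varieties.
\end{theorem}

\begin{proof}
By \cite{Ab}, every irreducible effective polarizable Hodge structure of CM type and weight $k$ occurs in $H^k$ of a CM abelian variety. So the statement holds for Hodge structures. By \cite{O1}, all Hodge classes on CM abelian varieties are algebraic, so it holds for motives.
\end{proof}

\section{Motives of Calabi--Yau type}\label{cytype}

In this section $t$ is an object of $\MM_A$ whose realization $T$ is an effective Hodge structure of weight $n\ge1$ with $\dim T^{n,0}=1$. Let $\rho\colon\g\to\End(T)$ be the action. For a subspace $\mathfrak l\subset\g$, let $U_k(\mathfrak l)\subset\End(T)$ be spanned by the products of at most $k$ elements of $\rho(\mathfrak l)$.

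\begin{proposition}\label{key}
Assume that $\End_{\rm HS}(T)=\QQ$. Then every Hodge substructure $W\subset\End(T)$ of level at most $2k$ is contained in $U_k(\m)$.
\end{proposition}

\begin{proof}
Since $\m$ is a Hodge substructure of $\End(V)$, we have
\[ \m_\C=\m^{-1,1}\oplus\m^{0,0}\oplus\p\ ,\qquad \p:=\m^{1,-1}\ ,\]
and $[\p,\p]=0$. The group $\MT(V)$ is connected and reductive, so the hypothesis says that $T_\C$ is an irreducible $\m_\C$--module.

Let $v$ span the line $T^{0,n}$. This line is preserved by $\m^{0,0}$ and killed by $\m^{-1,1}$. By the Poincar\'e--Birkhoff--Witt theorem, $v$ generates $T_\C$ under $\p$ alone. Comparing Hodge types, we get
\begin{equation}\label{cyclic}
T^{j,n-j}=\rho(\p)^j\,v\qquad(j\ge0)\ .
\end{equation}
In particular, an endomorphism of $T_\C$ which commutes with $\rho(\p)$ and kills $v$ is zero.

The space $W_\C$ is a sum of irreducible $\m_\C$--modules. Let $M$ be one of them. It is graded by Hodge type, because $\m_\C$ contains the grading operator. Let $j\le k$ be the largest integer with $M^{j,-j}\neq0$, and take $0\ne f\in M^{j,-j}$. By the choice of $j$, the endomorphism $f$ commutes with $\rho(\p)$. Hence $f(v)$ is a non--zero element of $T^{j,n-j}$, and $j\ge0$.

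By \eqref{cyclic}, there is $u\in\rho(\p)^j$ with $u(v)=f(v)$. As $\p$ is abelian, $f-u$ commutes with $\rho(\p)$, so $f=u$. Thus the irreducible module $M$ meets the submodule $U_k(\m)_\C$ non--trivially, and is contained in it.
\end{proof}

\begin{remark}
The generating property \eqref{cyclic} is familiar from the theory of Calabi--Yau variations over Hermitian symmetric domains \cite{Gr}, \cite{LL}, \cite{SZ}, \cite{FL}. We do not need the classification of these variations.
\end{remark}

The subspace $\m\subset\End(V)$ is not known to be cut out by an algebraic cycle. The larger subspace $\g$ is, and it still has level at most $2$. This turns out to be enough.

\begin{theorem}\label{square}
Assume that $\End_{\rm HS}(T)=\QQ$, and let $k\ge0$. The largest Hodge substructure of $\End(T)$ of level at most $2k$ is the realization of a submotive of $t\otimes t^\vee$. This submotive is isomorphic to a summand of $h^{2k}(A^{2k})(k)$.
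\end{theorem}

\begin{proof}
The subspace $\g\subset\End(V)\cong V\otimes V(1)$ is $G$--stable, so it defines a summand of $h^1(A)^{\otimes2}(1)$. The map
\[ \g^{\otimes k}\to\End(T)\ ,\qquad \xi_1\otimes\cdots\otimes\xi_k\mapsto\rho(\xi_1)\cdots\rho(\xi_k) \]
is $G$--equivariant, hence a morphism of motives. Its image is $U_k(\g)$, because $\ide_V\in\g$ acts on $T$ as the non--zero scalar $n$. By semisimplicity, $U_k(\g)$ is isomorphic as a motive to a summand of
\[ h^1(A)^{\otimes2k}(k)\subset h^{2k}(A^{2k})(k)\ .\]
In particular it has level at most $2k$. It contains $U_k(\m)$, and therefore every Hodge substructure of level at most $2k$, by Proposition \ref{key}.
\end{proof}

The same Lie algebra settles the case of rank $2$.

\begin{proposition}\label{rank2}
Assume that $\dim T=2$, and that $T$ has a non--degenerate symmetric form induced by a morphism $t\otimes t\to\QQ(-n)$. Then the line $\wedge^2T\subset T\otimes T$ is spanned by an algebraic class.
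\end{proposition}

\begin{proof}
The group $G$ preserves the form up to a scalar. So $\rho(\g)$ lies in $\QQ\oplus\mathfrak{so}(T)$, which is abelian of dimension $2$. Equality holds, because $\rho(\m_\C)$ contains the projectors on $T^{n,0}$ and $T^{0,n}$. Since $\g$ is reductive, its centre $\mathfrak z$ already maps onto $\QQ\oplus\mathfrak{so}(T)$.

The elements of $\mathfrak z$ commute with $\m$, so they are Hodge endomorphisms of $H^1(A)$. They come from $\End(A)\otimes\QQ$ and are therefore $G$--invariant. Hence $\mathfrak{so}(T)\cong(\wedge^2T)(n)$ consists of $G$--invariant classes, which are algebraic.
\end{proof}

\section{A general result}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge 1$, with $p_g(X)=1$ and $h^{i,0}(X)=0$ for $0<i<n$. Assume that:

\noindent
(i) $X$ is rationally dominated by a variety with finite--dimensional motive;

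\noindent
(ii) one of the following holds:
\begin{itemize}
\item[(a)] $T$ is carried by an abelian variety, and $\End_{\rm HS}(T)=\QQ$;
\item[(b)] $\dim T=2$, and either $n$ is odd or $T$ is carried by an abelian variety;
\item[(c)] $T$ is carried by an abelian variety of CM type;
\end{itemize}

\noindent
(iii) $H^i(X)=\wh N^1H^i(X)$ for $0<i<n$, and $H^n(X)=T+\wh N^1H^n(X)$.

Then all $a,a'\in A_0^{hom}(X)$ satisfy
\[ a\times a'=(-1)^n\,a'\times a\quad\hbox{in } A_0(X\times X)\ .\]
\end{theorem}

\begin{remark}\label{auto}
Suppose that $X$ is rationally dominated by a variety with motive of abelian type. Then (i) holds. Moreover $T$ is carried by an abelian variety, because holomorphic forms pull back injectively under a dominant rational map.
\end{remark}

We begin by isolating $T$. The next lemma takes the place of the refined Chow--K\"unneth decomposition of \cite{Vi1}, which is used in \cite{BLP}.

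\begin{lemma}\label{proj}
Under hypothesis (iii), there is $\pi\in A^n(X\times X)$ such that $\pi_*$ is the orthogonal projector of $H^*(X)$ on $T$, and $\pi^*$ is the identity on $A_0^{hom}(X)$.
\end{lemma}

\begin{proof}
Let $I\subset A^n(X\times X)$ be the space of cycles supported on $X\times D$ for some divisor $D$. It is stable under composition. Write
\[ H^*(X)=H^0(X)\oplus T\oplus H'\ ,\qquad H':=T^\perp\oplus\bigoplus_{i\neq0,n}H^i(X)\ ,\]
where $T^\perp$ is taken in $H^n(X)$. The image of an element of $I$ has no $(i,0)$--part. By Lemma \ref{basic}, such an element kills $H^0(X)\oplus T$ and preserves each summand of $H'$. The same lemma gives $\wh N^1H^n(X)\subset T^\perp$, and equality holds by (iii).

For $0<i\le n$, apply Lemma \ref{theta} to finitely many $\Gamma_j\in A_{n-1}(Z_j\times X)$ whose images span $\wh N^1H^i(X)$. We obtain $\theta_i\in A^i(X\times X)$. It is supported on some $X\times D$, because the $\Gamma_j$ have dimension $n-1$. Let $L$ be a Lefschetz operator and $x\in X$ a point. Each summand of $H'$ is mapped bijectively to itself by some element of $I$:
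\begin{itemize}
\item for $0<i<n$, take $\theta_i\circ L^{n-i}$ on $H^i(X)$, and $L^{n-i}\circ\theta_i$ on $H^{2n-i}(X)$;
\item on $T^\perp$ take $\theta_n$, whose kernel in $H^n(X)$ is $T$;
\item on $H^{2n}(X)$ take $X\times x$.
\end{itemize}
A general linear combination $\delta\in I$ of these elements is bijective on all of $H'$. By the Cayley--Hamilton theorem, some polynomial $\gamma$ in $\delta$ without constant term acts as the identity on $H'$. We have $\gamma\in I$, and
\[ \pi:=\Delta_X-x\times X-\gamma \]
has both properties.
\end{proof}

Let $t:=(X,\pi)$ be the corresponding homological motive.

\begin{lemma}\label{summand}
If $T$ is carried by $A$, then $t$ lies in $\MM_A$, and the cup product induces an isomorphism $t(n)\cong t^\vee$.
\end{lemma}

\begin{proof}
Let $g$ be a homogeneous correspondence from $X$ to $A$ which is non--zero on $H^{n,0}(X)$. As $T$ is irreducible, $g_*$ is injective on $T$. Apply Lemma \ref{theta} to $\Gamma={}^tg$ with $i=n$. Here $N^\perp=\ker g_*$, so $\langle x,\theta_*y\rangle$ is non--degenerate on $T$. This means that $\pi\circ\theta\circ\pi$ is bijective on $T$.

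By the Cayley--Hamilton theorem it is an automorphism of $t$. It factors through a Tate twist of $h(A)$, so $t$ is a summand of that twist. Finally, the morphism $t(n)\to t^\vee$ of $\MM_A$ is bijective on realizations, hence an isomorphism.
\end{proof}

Let $\iota$ be the involution which swaps the factors of $X\times X$, and set
\[ \Lambda:=\tfrac12\bigl(\Delta_{X\times X}-(-1)^n\Gamma_\iota\bigr)\ ,\qquad P:=\Lambda\circ(\pi\times\pi)\ .\]
For $\alpha,\beta\in H^n(X)$ we have $\iota_*(\alpha\otimes\beta)=(-1)^n\beta\otimes\alpha$. Hence $P_*$ is the orthogonal projector on $\wedge^2T\subset H^{2n}(X\times X)$.

\begin{claim}\label{claim}
Under hypotheses (ii) and (iii), the correspondence $P$ is negligible.
\end{claim}

\begin{proof}
Let $w:=(X\times X,P)$, a submotive of $t\otimes t$. Since $\dim T^{n,0}=1$, its realization $\wedge^2T$ has level at most $2n-2$.

In case (a), Lemma \ref{summand} identifies $w(n)$ with a submotive of $t\otimes t^\vee$. By Theorem \ref{square} with $k=n-1$, and by semisimplicity, $w$ is a summand of $h^{2n-2}(A^{2n-2})(-1)$. So the class of $P$ factors through this motive, and $P$ is negligible. In case (c), Lemma \ref{summand} and Theorem \ref{cm} lead to the same conclusion.

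In case (b), the line $\wedge^2T$ is spanned by the class of a cycle $c\in A^n(X\times X)$. For odd $n$ one can take $c=\pi$, whose class is the tensor dual to the alternating intersection form on $T$. For even $n$ we use Lemma \ref{summand} and Proposition \ref{rank2}. The orthogonal projector on this line is a multiple of the class of $c\times c$, so $P$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (i), the variety $X\times X$ is rationally dominated by a variety with finite--dimensional motive. By Claim \ref{claim} and Lemma \ref{nilp}, the operator $P^*$ is nilpotent on $A_0(X\times X)$.

Let $R$ be the span of the cycles $a\times a'$ with $a,a'\in A_0^{hom}(X)$. It is stable under $\Lambda^*$, and $(\pi\times\pi)^*$ is the identity on it by Lemma \ref{proj}. So $P^*$ agrees on $R$ with the idempotent $\Lambda^*$. A nilpotent idempotent is zero, and therefore
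\[ a\times a'-(-1)^na'\times a=2\Lambda^*(a\times a')=0\ .\qedhere\]
\end{proof}

\begin{remark}\label{even}
For odd $n$, case (b) contains \cite[Theorem 4.1]{BLP}. For even $n$ the class of $\pi$ is a symmetric tensor. It therefore does not span $\wedge^2T$, contrary to what is used in Section 4 of the arXiv version of \cite{BLP}. That line is spanned by a complex multiplication of $T$, whose algebraicity has to be proved. Proposition \ref{rank2} does so for motives of abelian type, which covers the examples of \cite{BLP}.
\end{remark}

\section{Applications}

\subsection{Examples of Dimension $2$}

For a surface with $p_g=1$ and $q=0$, hypothesis (iii) is the Lefschetz $(1,1)$ theorem. Theorem \ref{main} and Lemma \ref{basic} thus prove Conjecture \ref{conj} for every such surface which is dominated by a product of curves and has $b_2-\rho$ prime, or $\End_{\rm HS}(T)=\QQ$. For $K3$ surfaces the following result lets us allow all endomorphism fields.

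\begin{theorem}[OpenAI \cite{O2}]\label{ks}
Let $S$ be a projective $K3$ surface. Let $A$ be the Kuga--Satake variety of $T=T(S)$, so that $H^1(A)$ is the even Clifford algebra $C^+(T)$. The Kuga--Satake embedding
\[ \kappa\colon T(1)\to\End(H^1(A))\ ,\qquad \kappa(v)(x)=vxv_0\ ,\]
where $v_0\in T$ is a fixed non--isotropic vector, is induced by a cycle on $S\times A\times A$.
\end{theorem}

\begin{proposition}\label{k3fd}
Conjecture \ref{conj} holds for every $K3$ surface with finite--dimensional motive.
\end{proposition}

\begin{proof}
By Theorem \ref{ks} and Lemma \ref{summand}, the motive $t$ lies in $\MM_A$. The map $v\otimes v'\mapsto\kappa(v)\kappa(v')$ is a morphism of $\MM_A$. It sends $v\otimes v'-v'\otimes v$ to left multiplication by $v_0^2(vv'-v'v)$, so it is injective on $\wedge^2T$. By semisimplicity, the motive $w$ is a summand of $h^2(A\times A)(-1)$. Hence $P$ is negligible, and the proof of Theorem \ref{main} applies.
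\end{proof}

\begin{proposition}\label{k3}
Let $S$ be a projective $K3$ surface with a $\QQ$--divisor of square $2d$, where $d\in\{1,2,3,5,6,7,11\}$. Then Conjecture \ref{conj} holds for $S$.
\end{proposition}

\begin{proof}
We use two known results.
\begin{itemize}
\item[(1)] Let $2\le g\le10$ or $g=12$, and let $\mathcal S\to B$ be the family of smooth Mukai models of $K3$ surfaces of genus $g$; it dominates the moduli space. A cycle on $\mathcal S\times_B\mathcal S$ which is homologically trivial on the fibres is rationally trivial on the fibres \cite{FLV}.
\item[(2)] Projective $K3$ surfaces whose rational second cohomology groups are Hodge isometric have isomorphic Chow motives \cite{Huy}.
\end{itemize}

We first treat genus $g=d+1$, by Voisin's method of spreading out \cite[Section 4.3]{V2}; compare \cite{BL}. Put $K=\C(B)$. The geometric generic fibre $S_{\bar K}$ is isomorphic, as a scheme, to a very general fibre. By Theorem \ref{ks} and Lemma \ref{summand}, its diagonal is homologous to a correspondence $\epsilon$ which factors through a Chow motive of abelian type.

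The average $\bar\epsilon$ of the Galois conjugates of $\epsilon$ over $K$ again factors through such a motive. It is again homologous to the diagonal, as one sees in $\ell$--adic cohomology. It is defined over $K$, so it extends to $\mathcal S\times_B\mathcal S$, and by (1) it is rationally equivalent to the diagonal. Thus the very general fibre has motive of abelian type. By Proposition \ref{k3fd} and Lemma \ref{spec}, the conjecture holds for all polarized $K3$ surfaces of genus $d+1$.

Now let $S$ be as in the statement. The quadric $\{D^2=2d\}$ in the N\'eron--Severi space has a rational point, so its rational points are dense among its real points. We may therefore choose $D$ ample. Deforming $(S,D)$ and using Lemma \ref{spec}, we may assume that $S$ has Picard number $1$.

By Witt's theorem, some rational isometry of the $K3$ lattice sends $D$ to a primitive integral vector of square $2d$. By surjectivity of the period map, $H^2(S)$ is then Hodge isometric to $H^2(S')$, for a $K3$ surface $S'$ of Picard number $1$ and genus $d+1$. The isomorphism of Chow motives given by (2) identifies the groups $A_0^{hom}$ and respects exterior products. So the conjecture passes from $S'$ to $S$.
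\end{proof}

\subsection{Examples of Dimension $3$}

By a Calabi--Yau threefold we mean one with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. A smooth projective family over a smooth connected base is \emph{complete} if its Kodaira--Spencer map is surjective at a general point.

\begin{proposition}\label{cy3}
Let $\mathcal X\to B$ be a complete family of Calabi--Yau threefolds. Assume that the very general fibre is rationally dominated by a variety with motive of abelian type. If the Yukawa coupling is not identically zero, or if the fibres are rigid, then Conjecture \ref{conj} holds for every fibre.
\end{proposition}

\begin{proof}
By Lemma \ref{spec}, it suffices to treat a very general fibre $X=X_b$. We have $H^1(X)=0$, and $H^2(X)$ is algebraic. In the rigid case $T=H^3(X)$ has dimension $2$, and Theorem \ref{main}(b) applies.

In the other case, let $e$ be a Hodge endomorphism of $H^3(X)$. Since $b$ is very general, $e$ extends to a flat Hodge endomorphism near $b$. It multiplies a local generator $\omega$ of $H^{3,0}$ by one of its eigenvalues, hence by a constant $\lambda$. The family is complete and the canonical bundle is trivial, so $\omega$ and its first derivatives span $F^2$. Differentiating $e\omega=\lambda\omega$ shows that $e$ acts by $\lambda$ on $F^2$. It therefore acts by $\bar\lambda$ on the complementary subspace $\overline{F^2}$.

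If $\lambda\ne\bar\lambda$, then $F^2=\ker(e-\lambda)$ is flat. The Yukawa coupling $\int\omega\wedge\nabla^3\omega$ then vanishes near $b$, hence everywhere, which is excluded. So $e$ is a scalar. This proves that $T=H^3(X)$ and $\End_{\rm HS}(T)=\QQ$. By Remark \ref{auto}, Theorem \ref{main}(a) applies.
\end{proof}

\begin{proposition}
Conjecture \ref{conj} holds for all Borcea--Voisin threefolds. These are the resolutions $X$ of $(S\times C)/(\sigma,-1)$, where $C$ is an elliptic curve and $\sigma$ is a non--symplectic involution of a $K3$ surface $S$.
\end{proposition}

\begin{proof}
The quotient $S/\sigma$ is a rational or an Enriques surface. It has a $\QQ$--divisor of square $1$, whose pull--back has square $2$. So Proposition \ref{k3} applies to $S$.

We also have $A_0(S/\sigma)=\QQ$ \cite{BKL}, so $\sigma$ acts as $-1$ on $A_0^{hom}(S)$. The involution of $C$ acts as $-1$ on $A_0^{hom}(C)$. It follows that $A_0^{hom}(X)$ is spanned by the images of the cycles $a\times c$, with $a\in A_0^{hom}(S)$ and $c\in A_0^{hom}(C)$. The relation for $X$ is now the product of the relations for $S$ and for $C$, the latter being the case $n=1$ of Theorem \ref{main}.
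\end{proof}

\subsection{Examples of Arbitrary Dimension}

The endomorphism condition in case (a) is automatic in families with a large complex structure limit, which are the ones that occur in mirror symmetry.

\begin{proposition}\label{mum}
Let $\mathcal X\to B$ be a smooth projective family over a smooth curve, with fibres as in Conjecture \ref{conj}. Assume that the monodromy on $H^n$ around some point at infinity has a Jordan block of size $n+1$. Assume also that the very general fibre satisfies hypothesis (iii) of Theorem \ref{main}, and is rationally dominated by a variety with motive of abelian type. Then Conjecture \ref{conj} holds for every fibre.
\end{proposition}

\begin{proof}
Let $X$ be a very general fibre. After a finite base change, the local monodromy is unipotent, and all Hodge endomorphisms of $H^n(X)$ are monodromy invariant \cite[Proposition 7.5]{De}. In particular $T$ and $T^\perp$ extend to subvariations.

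Let $N$ be the logarithm of the local monodromy. By \cite{Sch}, the operator $N^n$ has rank at most $h^{n,0}=1$, and it vanishes on $T^\perp$, which has level at most $n-2$. Its image is therefore a rational line in $T$. This line is stable under the field $\End_{\rm HS}(T)$, which must then be $\QQ$. We conclude by Theorem \ref{main}(a) and Lemma \ref{spec}.
\end{proof}

At the other extreme, when the dominating variety is itself of CM type, no further hypothesis is needed. This follows from Theorem \ref{cm} by the argument described in the introduction of \cite{Vi2}.

\begin{proposition}
Conjecture \ref{conj} holds for every $X$ which is rationally dominated by a product $X'$ of curves whose Jacobians are of CM type.
\end{proposition}

\begin{proof}
Put $Y=X\times X$ and $Y'=X'\times X'$. Let $\pi_0:=\Delta_X-x\times X$ and $P_0:=\Lambda\circ(\pi_0\times\pi_0)$. The Hodge numbers of $X$ show that $(P_0)_*$ kills $H^{i,0}(Y)$ for all $i$. Hence $P_0':=\Psi\circ P_0\circ\Phi$ kills $H^{i,0}(Y')$ for all $i$.

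The image of $P'_0$ is thus a submotive of $h(Y')$ to which Theorem \ref{cm} applies. So $P'_0$ is negligible, and $P_0^*$ is nilpotent by Lemma \ref{nilp}. The end of the proof of Theorem \ref{main} now goes through with $P_0$ in place of $P$.
\end{proof}

Fermat hypersurfaces are dominated by products of Fermat curves \cite{SK}, whose Jacobians are of CM type. The proposition therefore gives the conjecture itself for the Fermat--type threefolds and their mirrors for which \cite[Section 5.2]{BLP} has only a weak version.

\section{Questions}\label{questions}

\begin{question}
Can hypothesis (ii) be reduced to the requirement that $T$ be carried by an abelian variety? The first test is the one case left out of Proposition \ref{cy3}: non--rigid families with vanishing Yukawa coupling, such as those of Rohde \cite{Ro}. There an imaginary quadratic field acts on $H^3$ with $F^2$ as an eigenspace. The Lie algebra $\m$ preserves the two eigenspaces, so the spaces $U_k(\m)$ do not reach the summand $\wedge^2F^2$.
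\end{question}

\begin{question}
Let $X$ be as in Conjecture \ref{conj}, and dominated by a product of curves. Is there always a correspondence $\pi$ as in Lemma \ref{proj}? This is the only consequence of hypothesis (iii) that we use, and it is predicted by the generalized Hodge conjecture.
\end{question}

\end{document}
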